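\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\fvs}{\textsc{Feedback Vertex Set}\xspace}
\newcommand{\sfvs}{\textsc{Subset FVS}\xspace}
\newcommand{\soct}{\textsc{Subset OCT}\xspace}
\newcommand{\ect}{\textsc{ECT}\xspace}
\newcommand{\sfes}{\textsc{RESFES}\xspace}
\newcommand{\vmwc}{\textsc{Node Multiway Cut}\xspace}
\newcommand{\mwc}{\textsc{Multiway Cut}\xspace}
\newcommand{\kkis}{\textsc{$k\times k$-Independent Set}\xspace}

\title{Short proofs of the tight treewidth bounds\\
for close relatives of Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergougnoux, Bonnet, Brettell, and Kwon proved that, under the
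Exponential-Time Hypothesis, six cycle-hitting and cut problems have no
$2^{o(\pw\log\pw)}n^{\Oh(1)}$-time algorithm on graphs of pathwidth $\pw$.
For four of them they gave matching algorithms parameterized by treewidth.
We give short proofs of both results. One construction yields the four
vertex-deletion lower bounds. The two edge-deletion lower bounds come from an
unweighted bipartite graph, and hold even for the vertex cover number.
The algorithms compare dimensions of cycle spaces, so that their dynamic
programming only has to track connected components.
\end{abstract}

\section{Introduction}

On $n$-vertex graphs of treewidth $\tw$, dynamic programming over partitions of
the bags solves many connectivity problems in time
$2^{\Oh(\tw\log\tw)}n^{\Oh(1)}$. For \fvs, the logarithm can be removed by
Cut\&Count~\cite{CutCount} or by the rank-based approach~\cite{Rank}. For some
other problems, Lokshtanov, Marx, and Saurabh~\cite{LMS} showed that removing it
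would refute the Exponential-Time Hypothesis (ETH)~\cite{ETH}.

Bergougnoux, Bonnet, Brettell, and Kwon~\cite{BBBK} found that the following six
relatives of \fvs are of the second kind. Each takes a graph $G$ and a budget
$k'$, and asks for a set $X$ of size at most $k'$ with the stated property.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Subset Feedback Vertex Set} (\sfvs), given $S\subseteq V(G)$:\\
$X\subseteq V(G)$, and no cycle of $G-X$ meets $S$.

\smallskip
\textsc{Subset Odd Cycle Transversal} (\soct), given $S\subseteq V(G)$:\\
$X\subseteq V(G)$, and no odd cycle of $G-X$ meets $S$.

\smallskip
\textsc{Even Cycle Transversal} (\ect):\\
$X\subseteq V(G)$, and $G-X$ has no even cycle.

\smallskip
\textsc{Restricted Edge-Subset Feedback Edge Set} (\sfes), given
$S\subseteq E(G)$:\\
$X\subseteq E(G)\setminus S$, and no cycle of $G-X$ uses an edge of $S$.

\smallskip
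\vmwc, given a set of \emph{terminals} $T\subseteq V(G)$:\\
$X\subseteq V(G)\setminus T$, and $X$ \emph{separates} $T$, that is, no two
terminals are connected in $G-X$.

\smallskip
\mwc, given a set of terminals $T\subseteq V(G)$:\\
$X\subseteq E(G)$, and $X$ separates $T$.
\end{minipage}}

\medskip\noindent
In the weighted variants, $k'$ bounds the total weight of $X$.

Jacob, Bellitto, Defrain, and Pilipczuk~\cite{JBDP} later improved the
algorithms of~\cite{BBBK} from cubic to linear in $n$, and added a matching
algorithm for \ect. Both papers represent a partial solution by a compressed and
annotated forest of its blocks. For the lower bounds we know of no proof other
than the original one.

\subsection{Our contribution}

We give simpler proofs of the two main theorems of~\cite{BBBK}. The first is
obtained with the running time of~\cite{JBDP}, counting an addition or comparison
of weights as one step.

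\begin{theorem}\label{thm:alg}
The weighted variants of \sfvs, \soct, \sfes, and \vmwc are solvable in time
$2^{\Oh(\tw\log\tw)}n$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Assuming the ETH, none of the six unweighted problems above is solvable in time
$2^{o(\pw\log\pw)}n^{\Oh(1)}$, where $\pw$ is the pathwidth of the input graph.
This remains true if $\pw$ is replaced by $\pw+|T|$ for \vmwc and \mwc, and by
$\pw+|S|$ for \sfes.
\end{theorem}

For \mwc and \sfes, our proof also allows pathwidth to be replaced by the vertex
cover number. We have not seen this strengthening elsewhere.

Our reductions start from a single problem. A \emph{row} of $[k]^2$ is a set
$\{i\}\times[k]$.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
\kkis \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} A graph $H$ on $[k]^2$.\\
\textbf{Question:} Is there a map $f\colon[k]\to[k]$ such that
$\{(i,f(i)):i\in[k]\}$ is independent?
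\end{minipage}}

\begin{theorem}[{\cite[Section 2.1]{LMS}}]\label{thm:lms}
Assuming the ETH, \kkis has no $2^{o(k\log k)}$-time algorithm.
\end{theorem}

This is stated in~\cite{LMS} for cliques, which is equivalent by complementing
$H$. The proof in~\cite{BBBK} also needs the variant in which $f$ is a
permutation; ours does not.

\paragraph{Roadmap for the lower bounds.}
The original proof consists of three reductions. The one for the cycle problems
uses four kinds of gadgets, in nine versions altogether. A second one handles
\vmwc. The third, for \mwc, uses weighted edge gadgets and degree equalizers.

We begin with \vmwc, and arrange that the intended solution leaves only
$5$-cycles glued at the terminals. Adding an apex then gives one instance that
serves all three cycle problems. As noted in~\cite{BBBK}, the obstacle to this
step is that the apex and the terminals must be undeletable, and duplicating them
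destroys the width. Here they are safe because the whole budget has to be spent
elsewhere. For \mwc, a constraint is checked by a single vertex. Both
constructions use \emph{two} disjoint sets of $k$ terminals. The two sides of a
constraint are attached to different sets, so they can never be connected to each
other, whatever values they take.

Several ingredients are taken from~\cite{BBBK}: one layer per constraint, cliques
attached to distinct terminals under a tight budget, bicliques that force
deletions, and the apex and subdivision reductions between the problems. Two
disjoint ranges of values already occur in the bipartite independent set problem
of~\cite{LMS}, and using one vertex per forbidden pair is in the spirit of the
lower bound for \textsc{Chromatic Number} given there. Viewing a multiway cut as
an assignment of terminals from lists is standard; see for instance~\cite{EFMR}.

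\paragraph{Roadmap for the algorithms.}
Cygan et al.~\cite{CutCount} recognize forests by counting vertices, edges, and
components. We extend this idea to the subset problems. We color the surviving
edges red and blue subject to local rules, and define a nonnegative \emph{defect}
from the dimensions of at most three cycle spaces. A set is a solution exactly
when some coloring has defect zero, and the defect can be minimized by the usual
dynamic programming over partitions. Thus no forest of blocks has to be built,
compressed, counted, or merged. The parity argument in Lemma~\ref{lem:defect} is
a variant of the one used in~\cite{BBBK} to describe the blocks left by a solution
of \soct.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the standard tools that we use.
Theorem~\ref{thm:hard} is proved in Section~\ref{sec:lower}, and
Theorem~\ref{thm:alg} in Section~\ref{sec:alg}.

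\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. When a deletion set $X$ is
understood, a vertex or edge \emph{survives} if it belongs to $G-X$.

\subsection{Treewidth}

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_\tau\subseteq V(G)$ to
each node $\tau$ of a tree, so that every edge lies in a bag and the nodes whose
bags contain any given vertex form a nonempty subtree. Its width is the largest
bag size minus one. The \emph{treewidth} is the least possible width, and the
\emph{pathwidth} is the least width when the tree is a path. A graph with a vertex
cover $C$ has pathwidth at most $|C|$, as shown by the bags $C\cup\{v\}$.

A rooted decomposition is \emph{nice} if the root and the leaves have empty bags,
and each non-leaf node is of one of the following types. An \emph{introduce
vertex} node adds one vertex to the bag of its only child, and a \emph{forget}
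node removes one. An \emph{introduce edge} node has the same bag as its only child
and is labeled by an edge inside that bag; each edge labels exactly one node. A
\emph{join} node has two children, both with the same bag as itself. A nice
decomposition of width $\Oh(\tw)$ with $\Oh(\tw\cdot n)$ nodes can be computed in
time $2^{\Oh(\tw)}n$; see~\cite{Approx} and~\cite[Chapter 7]{Book}.

We write $G_\tau$ for the graph formed by the vertices and edges introduced at or
below $\tau$. At a join node, the graphs of the two children share no edge, and
their common vertices are those of the bag.

\subsection{Cycle spaces}

The \emph{cycle space} $Z(F)$ of a graph $(V,F)$ consists of the subsets of $F$ in
which all degrees are even. It is a vector space over $\mathbb F_2$, it is spanned
by the cycles, and its dimension is
\begin{equation}\label{eq:mu}
 \mu(F)=|F|-|V|+\operatorname{cc}(V,F),
\end{equation}
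where $\operatorname{cc}$ counts connected components~\cite[Section 1.9]{Diestel}.

\section{Superexponential lower bounds}\label{sec:lower}

Fix an instance $H$ of \kkis with $k\ge2$. We may assume that every row is a
clique, since edges inside rows do not affect the answer. An \emph{arc} is an
ordered pair of adjacent vertices of $H$. Let $e_1,\dots,e_m$ be the arcs. Both
constructions use the terminals
\[
 T=T^0\cup T^1,\qquad T^z=\{t^z_1,\dots,t^z_k\}.
\]
For each of the six problems we build, in time $k^{\Oh(1)}$, an instance
equivalent to $H$ whose parameter is $\Oh(k)$. By Theorem~\ref{thm:lms}, this
proves Theorem~\ref{thm:hard}.

\subsection{Lower bound for Node Multiway Cut}\label{sec:node}

\paragraph{Construction.}
We build a graph $G$ containing $T$. For each $p\in\{0,\dots,m\}$ and $i\in[k]$,
add two cliques, called \emph{selectors},
\[
 L_{p,i}=\{\ell_p(i,j):j\in[k]\},\qquad R_{p,i}=\{r_p(i,j):j\in[k]\},
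\]
and two adjacent vertices $a_{p,i}$ and $b_{p,i}$. Join $a_{p,i}$ to all of
$L_{p,i}$, and $b_{p,i}$ to all of $R_{p,i}$. Join both $\ell_p(i,j)$ and
$r_p(i,j)$ to the terminal $t_j^{\,p\bmod 2}$.

For each $p\in[m]$ and $u,v\in V(H)$, add the \emph{conflict edge}
$r_{p-1}(u)\,\ell_p(v)$ if $u$ and $v$ are distinct vertices of the same row, or
if $(u,v)=e_p$. Writing $\bowtie$ for conflict edges, row $i$ becomes a chain
\[
 \underbrace{L_{0,i}-a_{0,i}-b_{0,i}-R_{0,i}}_{\text{selectors attached to }T^0}
 \ \bowtie\
 \underbrace{L_{1,i}-a_{1,i}-b_{1,i}-R_{1,i}}_{\text{selectors attached to }T^1}
 \ \bowtie\ \cdots
\]
A \emph{selection} is a set consisting of exactly $k-1$ vertices of each selector
and nothing else. The budget is the size of a selection, $k'=2(m+1)k(k-1)$.

\begin{lemma}\label{lem:select}
If some selection separates $T$, then $H$ is a yes-instance. If $H$ is a
yes-instance, then some selection $X$ separates $T$ and leaves only cycles of
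length $5$ in $G-X$.
\end{lemma}

\begin{proof}
Suppose that a selection separates $T$. The surviving vertices of $L_{p,i}$ and
$R_{p,i}$ are connected through $a_{p,i}b_{p,i}$, so they are attached to the same
terminal. Hence they are $\ell_p(i,f_p(i))$ and $r_p(i,f_p(i))$ for some
$f_p(i)\in[k]$. No conflict edge survives, as it would connect $T^0$ to $T^1$. The
conflict edges within rows therefore give $f_0=f_1=\dots=f_m=:f$. The conflict
edge of $e_p$ shows that $\{(i,f(i)):i\in[k]\}$ does not contain both ends of
$e_p$. So this set is independent.

Conversely, given a solution $f$, let $X$ be the selection that spares all the
vertices $\ell_p(i,f(i))$ and $r_p(i,f(i))$. No conflict edge survives. Thus
$G-X-T$ is a disjoint union of paths of the form $\ell\,a\,b\,r$. The only edges
from such a path to $T$ join its two ends to one and the same terminal. Each
component of $G-X$ is therefore a single terminal with zero or more $5$-cycles
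glued at it.
\end{proof}

\paragraph{Correctness.}
Two surviving vertices of a selector would connect two distinct terminals. Hence
every solution of size at most $k'$ is a selection, and $(G,T,k')$ is equivalent
to $H$ by Lemma~\ref{lem:select}.

\paragraph{Pathwidth.}
For $p\in\{0,\dots,m+1\}$ and $i\in[k]$, form a bag from those of the following
that exist:
\begin{itemize}
\item $T$, and the vertices $a_{q,h},b_{q,h}$ with $q\in\{p-1,p\}$ and $h\in[k]$;
\item the two vertices $r_{p-1}(u)$ and $\ell_p(v)$, where $e_p=(u,v)$;
\item the selectors $R_{p-1,i}$ and $L_{p,i}$.
\end{itemize}
Order the bags lexicographically by $(p,i)$. Every edge lies in a bag, and every
vertex lies in consecutive bags. Each bag has at most $8k+2$ vertices, so
$\pw(G)+|T|=\Oh(k)$.

\subsection{Lower bounds for Subset FVS, Subset OCT, and ECT}

\paragraph{Construction.}
We extend the graph $G$ of Section~\ref{sec:node} to a graph $G^+$. For each
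selector $Q$, add $k+1$ \emph{guards}, each with neighborhood $Q$. Add a vertex
$s$. For each terminal $t$, add two vertices $t',t''$, the triangle $t\,t'\,t''$,
and the edge $st'$. Let $S$ consist of $s$ and all the guards. We use $G^+$ and
the same budget $k'$ for all three problems, ignoring $S$ for \ect.

\paragraph{Correctness.}
Suppose that $H$ is a yes-instance, and take $X$ from Lemma~\ref{lem:select}. In
$G^+-X$ every guard has degree one, and $s$ is on no cycle because the terminals
are separated. The only cycles are thus the $5$-cycles of $G-X$ and the triangles
$t\,t'\,t''$. They are odd and avoid $S$, so $X$ solves all three problems.

Conversely, let $X$ solve one of the three problems, with $|X|\le k'$. Whichever
problem it is,
\begin{equation}\label{eq:parity}
 G^+-X\text{ does not have cycles of both parities that meet }S.
\end{equation}
Let $Q^+$ consist of a selector $Q$ and its guards, and suppose that
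$|X\cap Q^+|\le k-1$. Then two guards $g,g'$ of $Q$ survive. If two vertices
$q,q'\in Q$ survived, the cycles $g\,q\,q'$ and $g\,q\,g'\,q'$ would
contradict~\eqref{eq:parity}. So $X\cap Q^+$ consists of exactly $k-1$ vertices of
$Q$. In particular $|X\cap Q^+|\ge k-1$ always holds. The sets $Q^+$ are disjoint
and there are $k'/(k-1)$ of them, so equality holds for each, and $X$ is a
selection.

If $G-X$ had a path between distinct terminals $t$ and $u$, then closing it by
$u\,u'\,s\,t'\,t$ and by $u\,u'\,s\,t'\,t''\,t$ would
contradict~\eqref{eq:parity}. Hence $X$ separates $T$ in $G$, and $H$ is a
yes-instance by Lemma~\ref{lem:select}.

\paragraph{Pathwidth.}
Add $s$ and all the vertices $t',t''$ to every bag of the decomposition of $G$.
For each guard, take one of these bags that contains its selector, and insert next
to it a copy with the guard added. The bags now have at most $12k+4$ vertices.

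\subsection{Lower bounds for Multiway Cut and RESFES}

\paragraph{Construction.}
We build a new graph $G$, which is bipartite. One side consists of $T$ and $2k$
\emph{variables} $x^z_i$, for $z\in\{0,1\}$ and $i\in[k]$. The vertices of the
other side are called \emph{tests}.
\begin{itemize}
\item Each variable $x^z_i$ has $m+1$ \emph{anchor tests}, with neighborhood
$\{x^z_i\}\cup T^z$.
\item Each arc $((i,j),(i',j'))$ has one \emph{arc test}, with neighborhood
$\{x^0_i,x^1_{i'}\}\cup\bigl(T\setminus\{t^0_j,t^1_{j'}\}\bigr)$.
\end{itemize}
Let $N$ be the number of tests and set $k'=|E(G)|-2N$, so that at least $2N$ edges
must survive. The first side is a vertex cover of size $4k$, and hence
$\pw(G)+|T|\le 6k$.

\paragraph{Correctness.}
Let $f$ be a solution for $H$. Every test is adjacent to both $x^z_i$ and
$t^z_{f(i)}$ for some $z$ and $i$. For the test of an arc $((i,j),(i',j'))$, this
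is because $f(i)\ne j$ or $f(i')\ne j'$. Keep two such edges at every test and
delete all other edges. Each test now links one variable to one terminal, and all
the links of a variable go to the same terminal. So $T$ is separated, and $2N$
edges survive.

Conversely, suppose that $X$ separates $T$ and that at least $2N$ edges survive.
We work in $G-X$, where the degrees of the tests sum to at least $2N$. A test has
at most one terminal neighbor, so anchor tests have degree at most $2$ and arc
tests have degree at most $3$. If some $x^z_i$ were connected to no terminal of
$T^z$, its anchor tests would have degree at most $1$. The sum would then be at
most $2N+m-(m+1)<2N$. Thus each $x^z_i$ is connected to a terminal
$t^z_{f_z(i)}$, and to no other.

It follows that no test is adjacent to two variables, since it would connect $T^0$
to $T^1$. All tests therefore have degree at most $2$, and hence exactly $2$. So
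every test links some variable $x^z_i$ to a terminal, which must be
$t^z_{f_z(i)}$. For the test of the arc $((i,j),(i',j'))$, this implies that
$f_0(i)\ne j$ or $f_1(i')\ne j'$. In other words, $(i,f_0(i))$ and $(i',f_1(i'))$
are nonadjacent in $H$ for all $i,i'$. As rows are cliques, taking $i=i'$ gives
$f_0=f_1$, and this map is a solution for $H$.

\paragraph{From Multiway Cut to RESFES.}
Add a vertex $s$ adjacent to all terminals, and let $S$ be the set of the $2k$ new
edges. A set $X\subseteq E(G)$ hits all cycles through $s$ if and only if it
separates $T$ in $G$. The new instance is thus equivalent to $H$, and it has a
vertex cover of size $4k+1$. This completes the proof of
Theorem~\ref{thm:hard}.\qed

\section{Slightly superexponential algorithms}\label{sec:alg}

We treat \sfvs and \soct together. The input is a graph $G$, a set
$S\subseteq V(G)$, weights $w\colon V(G)\to\mathbb R$, and a possibly empty set
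$U$ of vertices that may not be deleted. For \sfvs all cycles are called
\emph{relevant}, and for \soct only the odd ones. A \emph{solution} is a set
$X\subseteq V(G)\setminus U$ such that no relevant cycle of $G-X$ meets $S$.

A \emph{configuration} of $G$ consists of a set $X\subseteq V(G)\setminus U$, a
\emph{side} in $\{1,2\}$ for every vertex of $G-X$, and a partition of $E(G-X)$
into red edges $E_r$ and blue edges $E_b$, such that
\begin{itemize}
\item the ends of a red edge are on different sides, and
\item no blue edge has an end in $S$.
\end{itemize}
Its \emph{defect} is
\[
 \delta=
 \begin{cases}
  \mu(E_r\cup E_b)-\mu(E_b) & \text{for \sfvs},\\
  \mu(E_r\cup E_b)-\mu(E_b)-\mu(E_r) & \text{for \soct}.
 \end{cases}
\]

\begin{lemma}\label{lem:defect}
The defect is nonnegative. A set $X$ is a solution if and only if it is the
deletion set of a configuration of defect zero.
\end{lemma}

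\begin{proof}
For \sfvs, we have $Z(E_b)\subseteq Z(E_r\cup E_b)$. So $\delta\ge0$, with
equality exactly when every cycle of $G-X$ is blue.

For \soct, the direct sum $Z(E_r)\oplus Z(E_b)$ is a subspace of
$Z(E_r\cup E_b)$. A cycle lies in this subspace exactly when it is monochromatic,
since a nonempty proper subset of its edges has a vertex of degree one. So
$\delta\ge0$, with equality exactly when every cycle of $G-X$ is monochromatic.

Red cycles are even. In both cases, then, $\delta=0$ implies that every relevant
cycle is blue and avoids $S$, so that $X$ is a solution.

Conversely, let $X$ be a solution. Color an edge of $G-X$ blue if it lies on a
relevant cycle of $G-X$, and red otherwise. Blue edges have no end in $S$. The red
graph has no odd cycle, and a bipartition of it provides the sides. For \sfvs
every cycle is blue, so $\delta=0$.

For \soct, let $C$ be a cycle with a blue edge. Then $C$ shares an edge, and hence
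two vertices, with an odd cycle $D$ of $G-X$. Every edge
$e\in E(C)\setminus E(D)$ therefore lies on a subpath of $C$ whose ends are
distinct vertices of $D$ and whose interior avoids $D$. The two paths of $D$
between these ends have different parities, so one of them closes the subpath into
an odd cycle through $e$. Thus all of $C$ is blue. Every cycle is monochromatic,
and $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute a nice tree decomposition of width $\Oh(\tw)$. The \emph{cost} of a
configuration of $G_\tau$ is the pair $(\delta,\,w(X\setminus B_\tau))$, and costs
are compared lexicographically. By Lemma~\ref{lem:defect}, it suffices to find the
least cost at the root. If its first entry is zero, the second is the least weight
of a solution. Otherwise there is no solution.

The \emph{state} of a configuration of $G_\tau$ records which vertices of $B_\tau$
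are deleted and the sides of the others. For each of the three edge sets
$F=E_r,\ E_b,\ E_r\cup E_b$, it also records the partition of $B_\tau$ induced by
the components of $(V(G_\tau),F)$. There are $2^{\Oh(\tw\log\tw)}$ states. A leaf
has only the empty configuration, of cost $(0,0)$. At any other node, the
configurations are exactly those obtained from the children as follows.

\begin{enumerate}
\item \textbf{Introduce vertex $v$.} Give $v$ a side, or delete it if $v\notin U$.
Add the class $\{v\}$ to the three partitions. The cost is unchanged.

\item \textbf{Introduce edge $uv$.} If $u$ or $v$ is deleted, nothing changes.
Otherwise give $uv$ a color permitted by the two rules, if there is one. Two of the
sets $F$ gain the edge. For each of them, if $u$ and $v$ are in the same class,
then $\mu(F)$ increases by one. If not, their classes merge and $\mu(F)$ is
unchanged.

\item \textbf{Forget $v$.} Remove $v$ from the state. If $v$ is deleted, add
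$(0,w(v))$ to the cost.

\item \textbf{Join.} Take the union of two configurations that agree on the
deletions and sides in $B_\tau$. The second entries of their costs add up. For each
of the three sets $F=F_1\cup F_2$, let $P_1,P_2$ be the partitions at the children.
The new partition is their finest common coarsening $P$, and~\eqref{eq:mu} gives
\[
 \mu(F)=\mu(F_1)+\mu(F_2)+|B_\tau|-|P_1|-|P_2|+|P|.
\]
\end{enumerate}

In each case the available choices depend only on the states at the children.
These states and the choice determine the new state, and also the amount that is
added to the sum of the children's costs. The lexicographic order is compatible
with addition, so it is enough to store the least cost of each state. Trying all
states, or pairs of states, takes time $2^{\Oh(\tw\log\tw)}$ per node. This solves
\sfvs and \soct in time $2^{\Oh(\tw\log\tw)}n$.

The other two problems reduce to \sfvs as in~\cite{BBBK}. For \vmwc, add a vertex
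$s$ adjacent to all terminals, and set $S=\{s\}$ and $U=T\cup\{s\}$. A cycle
through $s$ survives exactly when two terminals remain connected in $G-X$. For
\sfes, subdivide each edge $e$ by a vertex $v_e$ of weight $w(e)$, take
$S'=\{v_e:e\in S\}$ as the prescribed vertex set, and set $U=V(G)\cup S'$.
Deleting $v_e$ destroys the same cycles as deleting $e$. In both reductions the
treewidth grows by at most one, and the new graph has $\Oh(\tw\cdot n)$ vertices.
\end{proof}

\end{document}
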